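# Double quantum coherence spectra of vibrational polaritons for any number of molecules from few-molecule calculations

Claude

*Autonomous unpublished manuscript*

## Abstract

Ab initio double quantum coherence (DQC) spectra of vibrational polaritons have been computed for one and two molecules, whereas experiments involve very large ensembles. We prove that few-molecule calculations determine the spectrum for every ensemble size $N$. The Hamiltonian retains the dipole self-energy, counter-rotating terms, permanent dipoles and the electronic response to the cavity. For collective couplings $\lambda$ below an $N$-independent threshold, the eigenstates of $2,\dots,k+1$ molecules give the signal per molecule with an error of order $\lambda^{2k-1}$ at fixed ratio of coupling to linewidth. The error bound decreases exponentially with $k$ and is uniform in $N$, including the thermodynamic limit. For diatomic molecules we also derive the position and amplitude of the middle-polariton line, which has been attributed to an interaction caused by the dipole self-energy. At leading order the line measures a detuning within the first excitation manifold, and the self-energy cancels the cavity-mediated cross-anharmonicity.

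## I. Introduction

Molecular vibrations that are strongly coupled to an infrared cavity form a lower polariton (LP), an upper polariton (UP) and many dark states. Whether the cavity also makes the molecules interact anharmonically is an important question for polaritonic chemistry. Double quantum coherence (DQC) spectroscopy is suited to this question because its signal vanishes for harmonic systems [1,2].

Schnappinger, Falvo and Kowalewski [1] simulated DQC spectra of one and two HF molecules on cavity Born–Oppenheimer Hartree–Fock surfaces. They found that both the dipole self-energy (DSE) and the electronic response change the spectra. They also interpreted a middle-polariton line, $MP^{(2)}$, as a probe of an intermolecular interaction caused by the DSE. It remained open what such calculations imply for large ensembles.

Large ensembles have been treated by other methods. In the rotating-wave approximation, the symmetric second manifold of $N$ three-level molecules is a $4\times4$ problem [3,4]. From its solution, Ref. [4] concluded that few-emitter calculations fail to represent the collective nonlinear response. Semiclassical DQC spectra of large ensembles have been computed with [5] and without [6] that approximation.

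Expansions in $1/N$ give few-molecule models of polariton dynamics [7] and rigorous asymptotic series for mean-field bosons [8]. The $N$ dependence of ground-state photon moments has been worked out at low orders in the coupling [9]. To our knowledge, no convergent, error-controlled relation between few-molecule and many-molecule DQC spectra has been given.

In this manuscript we establish such a relation for the fully quantum Hamiltonian. We then obtain the spectrum of diatomic molecules in closed form and determine what $MP^{(2)}$ measures. All results are analytical. The proofs are in the Supporting Information.

## II. Theory and models

### A. Molecule–cavity Hamiltonian

We use atomic units and consider $N\ge2$ identical, aligned molecules in one lossless mode of frequency $\omega$. Each molecule is described in a finite basis of eigenstates $|j\rangle$ of its Hamiltonian $h$, with energies $0=\epsilon_0<\epsilon_j$. The basis may contain excited electronic states. Let $d$ be the real symmetric dipole matrix along the polarization, with the ground-state dipole subtracted.

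As in Ref. [1], the coupling per molecule is $\lambda/\sqrt N$. With $x=1/N$ and $m=\sqrt x\sum_i d_i$,

$$
H=H_0-\lambda\sqrt{\frac\omega2}\,(a+a^\dagger)\,m+\frac{\zeta\lambda^2}{2}\Big(m^2+x\sum_i\sigma_i\Big),\qquad H_0=\sum_i h_i+\omega a^\dagger a. \tag{1}
$$

The real symmetric matrix $\sigma$ is the part of the squared dipole that passes through states outside the basis. We set $\sigma_{00}=0$ by dropping a constant.

For $\zeta=1$, Eq. (1) is the Pauli–Fierz Hamiltonian after a displacement of the photon coordinate. Restricted to the electronic ground state, it is the extended Tavis–Cummings model of Ref. [1]. Setting $\zeta=0$ removes the DSE. The static reaction field that then acts on a polar molecule is counted as part of $h$.

Photons and fundamentals count as one quantum, overtones and combination levels as two, and all other excited levels as at least three. Manifold $n$ consists of the eigenstates of $H_0$, or bare states, with $n$ quanta.

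**Assumption.** There is $G>0$ such that, for $n=0,1,2$ and all $N$, manifold $n$ lies within $G$ of $n\omega$, and every other bare level is at least $3G$ from $n\omega$.

For the HF parameters of Ref. [1], one can take $G=1000\ \mathrm{cm^{-1}}$. The "molecule" may also be a finite aggregate with direct couplings. Unless stated otherwise, all constants depend only on $\omega$, $G$, $\|d\|$ and $\|\sigma\|$.

### B. Double quantum coherence spectroscopy

Let $g$ be the ground state, and let $e,e'$ and $f$ be the eigenstates of $H$ that evolve from manifolds 1 and 2. Their excitation energies are $\Omega_e$, $\Omega_{e'}$ and $\Omega_f$. Only permutation-symmetric states contribute to the signal.

With $z_j=\Omega_j+i\gamma$ for $j=2,3$ and dephasing rate $\gamma>0$, the signal of Ref. [1] is $N^2\Phi$, where

$$
\Phi=\sum_{e,e',f}\frac{m_{ge'}m_{e'f}m_{fe}m_{eg}}{z_2-\Omega_f}\left[\frac1{z_3-\Omega_{e'}}-\frac1{z_3-\Omega_f+\Omega_{e'}}\right]. \tag{2}
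$$

We study the signal per molecule, $s_N=N\Phi$. The two terms in Eq. (2) nearly cancel, so an uncontrolled error in either one is amplified by $N$.

### C. Effective matrices

Let $P_n$ and $P_n^0$ project onto the exact and bare symmetric states of manifold $n$. Following des Cloizeaux [10], define

$$
T_n=P_nP_n^0\,(P_n^0P_nP_n^0)^{-1/2},\qquad K_n=T_n^\dagger(H-E_g)T_n,\qquad D_n=T_n^\dagger m\,T_{n-1}. \tag{3}
$$

The matrices $K_1,K_2,D_1,D_2$ determine $\Phi$ exactly, and their dimensions do not depend on $N$. They follow from ordinary eigenstate data. If $B$ is the square matrix of overlaps between bare and exact states of manifold $n$, and $Q=(BB^\dagger)^{-1/2}B$, then $K_n=Q\,\mathrm{diag}(\Omega)\,Q^\dagger$. The transition dipoles transform with the same matrices $Q$.

Write $x=\sin^2\theta$ with $0\le\theta\le\pi/4$. We divide manifold 2 into three blocks and assign each a factor $\rho$.

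| Block | Bare states | $\rho$ |
|---|---|---|
| pair | two singly excited molecules | $\cos\theta$ |
| overtone | one doubly excited molecule | $\sin\theta$ |
| photonic | at least one photon | $1$ |

The *reduced data* $\kappa(x)$ consist of $K_1$, $D_1$, the diagonal blocks of $K_2$, the off-diagonal blocks $(K_2)_{bb'}/(\rho_b\rho_{b'})$, and the row blocks $(D_2)_b/\rho_b$.

Conversely, any $\theta$ and $\kappa$ define matrices $K_n,D_n$ and hence a function $\Phi(\theta,\kappa)$. We write $X=\{\frac12,\frac13,\dots\}\cup\{0\}$, and $F^\sharp(x)=[F(x)-F(0)]/x$ for a function $F$ on $X$. At $x=0$ the quotient is understood as a limit.

## III. Results

### A. Vibrational polaritons in ensembles of any size

**Theorem 1.** *There are $C,\lambda_1>0$ such that, for $0<\lambda<\lambda_1$ and every $N\ge2$,*

$$
\kappa(x)=\sum_{p\ge0}\lambda^p\kappa_p(x). \tag{4}
$$

*Each $\kappa_p$ is a polynomial in $x$, of degree at most $p/2$ in the $K$ blocks and at most $(p+1)/2$ in the $D$ blocks. On $X$, the blocks of $\kappa_p$ and $\kappa_p^\sharp$ have norm at most $C\lambda_1^{-p}$.*

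Equation (4) also defines $\kappa(0)$. No denominator in this series contains the Rabi splitting, the anharmonicity or the linewidth. Resonances within a manifold are treated exactly by diagonalizing $K_n$.

### B. DQC spectra for $N$ molecules from a few molecules

Suppose the ensembles of $j=2,\dots,k+1$ molecules have been solved at the same collective coupling $\lambda$. We interpolate their reduced data in $1/N$, as in Richardson extrapolation:

$$
\kappa^{(k)}(x)=\sum_{j=2}^{k+1}w_j(x)\,\kappa(1/j),\qquad w_j(x)=\prod_{\substack{i=2\\ i\ne j}}^{k+1}\frac{j(1-ix)}{j-i}. \tag{5}
$$

The predicted signal is

$$
s_N^{(k)}=N\left[\Phi\big(\theta,\kappa^{(k)}(x)\big)-\Phi\big(0,\kappa^{(k)}(0)\big)\right]. \tag{6}
$$

The subtracted term vanishes for the exact data. Subtracting it prevents interpolation errors from being multiplied by $N$.

**Theorem 2.** *There are $C,\lambda_*>0$ such that, for $0<\lambda<\lambda_*$, all $k\ge1$, all $N\ge2$, all $\gamma>0$ and all real $\Omega_2,\Omega_3$,*

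$$
\big|s_N-s_N^{(k)}\big|\le\frac{C}{\gamma^2}\left(1+\frac\lambda\gamma\right)^3\left(\frac{\lambda}{\lambda_*}\right)^{2k-1}. \tag{7}
$$

*Both signals have limits as $N\to\infty$, and the limits obey the same bound.*

The peak height of a bare molecule is proportional to $\gamma^{-2}$. On this scale, and at fixed $\lambda/\gamma$, a two-molecule calculation gives all larger ensembles with error $O(\lambda)$. Adding a three-molecule calculation reduces the error to $O(\lambda^3)$, using

$$
\kappa^{(2)}(x)=(6x-2)\,\kappa(\tfrac12)+(3-6x)\,\kappa(\tfrac13). \tag{8}
$$

Each further ensemble gains two orders. At fixed $\lambda$ and $\gamma$, accuracy $\varepsilon$ therefore requires only $O(\log(1/\varepsilon))$ molecules, however large $N$ is. A few-molecule spectrum differs from the collective one, as stressed in Ref. [4], but the few-molecule eigenstates contain the information needed to compute it.

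### C. DQC spectra for diatomic molecules

We now take one fundamental $|1\rangle$ at $\omega_1$ and one overtone $|2\rangle$ at $2\omega_1-\Delta$, with arbitrary higher levels. The cavity is resonant in the sense that $|\omega-\omega_1|=O(\lambda^2)$. For $d_{01}>0$, define

$$
g_c=\lambda d_{01}\sqrt{\omega/2},\qquad r=\frac{d_{12}}{\sqrt2\,d_{01}},\qquad u=z_3-\omega,\qquad v=z_2-2\omega .
$$

From here on, $\lambda$ is sufficiently small. The constants may also depend on $d_{01}$ and on the constant in the resonance condition. They remain independent of $N$, $\Delta$, $\gamma$, $\Omega_2$ and $\Omega_3$.

**Theorem 3.** *Let $\Pi(E)=(E^2-4g_c^2)(E+\Delta)+2g_c^2x\,[\Delta+(1-r^2)E]$. Then*

$$
s_N=\frac{2d_{01}^4\,u}{u^2-g_c^2}\sum_{\Pi(E)=0}\frac{[\Delta+(1-r^2)E]\,(2g_c^2-E^2)\,(E-u)}{\Pi'(E)\,(v-E)\,[(u-E)^2-g_c^2]}+O\!\left(\frac{\lambda}{\gamma^2}\Big(1+\frac\lambda\gamma\Big)^3\right). \tag{9}
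$$

*Coinciding roots are treated by continuity.*

The main term is the signal of the rotating-wave matrix of Refs. [3,4]. Theorem 3 shows that it approximates the signal of Eq. (1) uniformly in $N$, despite the cancellation in Eq. (2).

The three roots are the states $f$, $LP^{(2)}$ and $UP^{(2)}$ of Ref. [1]. The middle polariton does not appear in the main term. Its line arises at the next order.

### D. The middle polariton

Let $\Omega_{LP}$, $\Omega_{UP}$ and $\Omega_d$ be the exact energies of the two polaritons and the dark states in manifold 1. Define

$$
\delta=\Omega_{LP}+\Omega_{UP}-2\Omega_d-\chi,\qquad \chi=(\zeta-1)\lambda^2d_{11}^2. \tag{10}
$$

Here $d_{11}$ is the change of the permanent dipole on vibrational excitation, and $\chi/N$ is the cavity-mediated cross-anharmonicity of two molecules.

**Theorem 4.** *Suppose $|\Delta|\ge g_c$. For every $N\ge2$, the energy of $MP^{(2)}$ is*

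$$
\Omega_{MP}=\Omega_{LP}+\Omega_{UP}-\frac{\delta}{2N-1}+O(\lambda^3/N), \tag{11}
$$

*and its contribution to $s_N$ is*

$$
s_N^{MP}=\frac1{z_2-\Omega_{MP}}\left[d_{01}^4\,\delta\left(1-\frac1{(2N-1)^2}\right)\frac{u^2}{(u^2-g_c^2)^2}+O\!\left(\frac{\lambda^2}\gamma\Big(1+\frac\lambda\gamma\Big)^2\right)\right]. \tag{12}
$$

*With the background polarizability $\alpha=\sum_{j\ge2}2\epsilon_jd_{0j}^2/(\epsilon_j^2-\omega^2)$,*

$$
\delta=\omega-\Omega_d-\tfrac12\lambda^2\omega\alpha+(2\zeta-1)\frac{g_c^2}{\omega}-\chi+O(\lambda^4). \tag{13}
$$

At fixed $\lambda/\gamma$ and for $\delta$ of order $\lambda^2$, the remainder in Eq. (12) is a relative correction of order $\lambda$ at the peaks. The theorem has three consequences.

First, the line survives in large ensembles. At equal $\delta$, two molecules already give $8/9$ of its limiting amplitude per molecule.

Second, with the DSE included, $\chi=0$. The leading position and amplitude of the line are then fixed by the first manifold and carry no independent two-excitation information. A cross-anharmonicity appears only when the DSE is omitted. This is the counterpart, for vibrationally excited pairs, of the known screening between the bilinear and DSE terms in the ground state [11].

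Third, the line does not require the DSE, and its leading term can be extinguished by retuning the cavity to $\delta=0$. Its presence is therefore not evidence for a DSE-induced interaction, contrary to the interpretation in Ref. [1].

The terms of Eq. (13) can be estimated from the parameters of Ref. [1]: $\lambda=0.03$, $\omega=4281\ \mathrm{cm^{-1}}$ and $g_c=30\ \mathrm{cm^{-1}}$. The known refractive shift of the cavity [12], $\lambda^2\omega\alpha/2$, is $1.9\ \mathrm{cm^{-1}}$ for each atomic unit of polarizability. The intermolecular exchange due to the DSE changes $\delta$ by $2g_c^2/\omega=0.4\ \mathrm{cm^{-1}}$. The DSE also cancels $\chi$ and shifts $\Omega_d$ by a one-molecule term of order $\lambda^2/N$.

## IV. Summary and Conclusion

We have extended the one- and two-molecule DQC spectra of Ref. [1] to every ensemble size. The reconstruction uses only few-molecule eigenstates, converges exponentially, and has an error bound that is uniform in $N$. It includes the DSE, counter-rotating terms and electronic polarization to all orders as $k$ increases. For diatomic molecules, the middle-polariton line measures the detuning $\delta$, which the DSE keeps free of any cross-anharmonicity at leading order.

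The theorems concern exact eigenstates of Eq. (1) in a finite molecular basis, and do not bound the additional error of Hartree–Fock surfaces. We use the dipole excitation and empirical dephasing of Ref. [1], so cavity loss and driving through the mirrors [5] are not covered. The constants have not been optimized, and we have not verified that $\lambda=0.03$ for HF lies below the proven threshold.

## Supporting Information

### S1. Proof of Theorem 1

**Uniform analyticity.** Let $\nu$ be the number of excited molecules. On the full tensor-product space, split $m=m_++m_-+m_0$ into parts that raise, lower and conserve $\nu$.

Decompose a vector with fixed $\nu$ according to the set of excited molecules. Each new set arises from $\nu+1$ old sets, and each old set contributes to $N-\nu$ new ones. The Cauchy–Schwarz inequality gives

$$
\|m_+\psi\|^2\le x(\nu+1)(N-\nu)\|d\|^2\|\psi\|^2\le(\nu+1)\|d\|^2\|\psi\|^2 .
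$$

The adjoint $m_-$ obeys the same bound. Also, $\|m_0\psi\|\le\sqrt x\,\nu\|d\|\|\psi\|\le\sqrt\nu\,\|d\|\|\psi\|$. Analogous estimates hold for $m_\sigma=\sqrt x\sum_i\sigma_i$. Since $H_0\ge3G(\nu+a^\dagger a)$, we obtain

$$
\|(H-H_0)\psi\|\le C(|\lambda|+|\lambda|^2)\,\|(H_0+\omega)\psi\|
$$

for complex $\lambda$, uniformly in $N$.

On the circles $|z-n\omega|=2G$, the operator $(H_0+\omega)(z-H_0)^{-1}$ is uniformly bounded. The Neumann series for $(z-H)^{-1}$ therefore converges on an $N$-independent disc $|\lambda|\le\lambda_a$. Contour integration [13] shows that $P_n$ is analytic there and that $(H_0+\omega)P_n$ is uniformly bounded. Decreasing $\lambda_a$ if necessary, we have $\|P_n-P_n^0\|\le\frac12$.

For complex $\lambda$, read $T_n^\dagger$ as $(P_n^0P_nP_n^0)^{-1/2}P_n^0P_n$. Then $E_g$, $K_n$ and $D_n$ are analytic and uniformly bounded. By Cauchy's estimate, their coefficients of order $p$ have norm at most $C\lambda_a^{-p}$.

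**Polynomial structure.** On symmetric states, the Holstein–Primakoff representation gives

$$
m=\sum_{j\ge1}d_{0j}\left(b_j^\dagger\sqrt{1-x\nu}+\sqrt{1-x\nu}\,b_j\right)+\sqrt x\sum_{i,j\ge1}d_{ij}b_i^\dagger b_j, \tag{S1}
$$

and similarly for $m_\sigma$. Expand the resolvents and the inverse square roots in Eq. (3). Each coefficient becomes a sum over paths of bare states with $x$-independent energy denominators.

A step between $\nu$ and $\nu+1$ carries a factor $\sqrt{1-x\nu}$. A level step, which conserves $\nu$, carries $\sqrt x$. We count the prefactor in $x\sum_i\sigma_i=\sqrt x\,m_\sigma$ as one level step. At order $p$, a path then has $L=p$ steps in $K_n$ and $L=p+1$ steps in $D_n$. Factors of $E_g$ contribute closed paths and obey the same count.

Paths begin and end at $\nu\le2\le N$. Those that exceed $\nu=N$ contain the factor $1-xN=0$. The same path sum is thus valid for every $N\ge2$.

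Each interval $(\nu,\nu+1)$ is crossed an even number of times unless it separates the endpoints. Crossing $(0,1)$ gives the factor 1. Hence a factor $\sqrt{1-x}$ remains unpaired exactly when one endpoint, but not the other, lies in the pair block.

Let $n_c$ be the photon number. The order $p$ has the parity of the change in $n_c$. The number of level steps has the parity of $L$ minus the change in $\nu$. Now $\nu+n_c$ equals the manifold index, except in the overtone block, where it equals 1. Hence a factor $\sqrt x$ remains unpaired exactly when one endpoint, but not the other, lies in the overtone block.

These unpaired factors are the $\rho$ factors removed in Sec. II C. All other square roots pair up and give a polynomial of degree at most $L/2$.

**Bounds on $X$.** Every $x\in X$ is either a node of Eq. (5) or smaller than $1/(k+1)$. In the first case the weights are 0 or 1. In the second, $0<1-ix\le1$. Thus

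$$
\sum_j|w_j(x)|\le\frac{(k+1)^{k-1}2^{k-1}}{(k-1)!}\le2^{k-1}e^{k+1}\le8^k. \tag{S2}
$$

Take $k=\lfloor(p+1)/2\rfloor+1$, so that interpolation reproduces $\kappa_p$. At the nodes, division by the $\rho$ factors costs at most a factor $Ck$. Equation (S2) then bounds $\kappa_p$ on $X$ by $Ck\,8^k\lambda_a^{-p}$.

The polynomial $\kappa_p^\sharp$ is bounded at the nodes by $2(k+1)$ times this amount. A second use of Eq. (S2) bounds it on $X$ by $Ck^2\,64^k\lambda_a^{-p}$. The theorem follows with $\lambda_1=\lambda_a/10$. ∎

### S2. Proof of Theorem 2

**Cancellation at $x=0$.** Setting $x=0$ in Eq. (S1) makes $m$ linear and $H$ quadratic in boson operators. The bounds of S1 hold for this Hamiltonian, and its effective matrices are those built from $\theta=0$ and $\kappa(0)$.

For small $\lambda$ it has stable normal modes. By continuity in $\lambda$, manifold 1 consists of states $\beta_e^\dagger|g\rangle$. Manifold 2 consists of the states $\beta_e^\dagger\beta_{e'}^\dagger|g\rangle$ and of single quanta of overtone modes. A linear operator $m$ cannot reach the latter from manifold 1.

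For $f=(e,e')$ we have $\Omega_f=\Omega_e+\Omega_{e'}$. If $e\neq e'$, the detection paths through $e$ and $e'$ both have weight $2|m_{eg}m_{e'g}|^2$, and their terms in Eq. (2) cancel crosswise. If $e=e'$, the bracket itself vanishes. Therefore

$$
\Phi(0,\kappa(0))=0. \tag{S3}
$$

**Stability.** Let $\|\kappa\|$ be the largest norm of a $K$ block divided by $\lambda$, plus the largest norm of a $D$ block. Set $\|\kappa\|_X=\sup_X(\|\kappa\|+\|\kappa^\sharp\|)$.

For a smooth function $F(\theta,\kappa)$ that is even in $\theta$, Taylor's formula gives

$$
\frac{F(\theta,\kappa(x))-F(0,\kappa(0))}{x}=\int_0^\theta\frac{\theta-\theta'}{\sin^2\theta}\,\partial_\theta^2F(\theta',\kappa(x))\,d\theta'+\int_0^1\partial_\kappa F\big(0,\kappa(0)+\tau x\kappa^\sharp\big)\cdot\kappa^\sharp\,d\tau. \tag{S4}
$$

Suppose the derivatives of $F$ up to third order are bounded by $M$. For two curves $\kappa,\tilde\kappa$ with bounded $\|\kappa^\sharp\|$ and $\|\tilde\kappa^\sharp\|$, the quotients in Eq. (S4) then differ by at most $CM\|\kappa-\tilde\kappa\|_X$.

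The function $\Phi$ is even in $\theta$, since $\theta\to-\theta$ only changes the sign of the overtone basis vectors. It equals $-\int_0^\infty\!\int_0^\infty e^{iz_2t_2+iz_3t_3}\phi\,dt_2\,dt_3$, where

$$
\phi=D_1^\dagger\left[e^{-iK_1t_3}D_2^\dagger-e^{iK_1t_3}D_2^\dagger e^{-iK_2t_3}\right]e^{-iK_2t_2}D_2D_1 .
$$

Consider the convex set of data with Hermitian $K_n$, bounded $D_n$ and off-diagonal blocks of $K_2$ of order $\lambda$. On this set, all derivatives of $K_n$ with respect to $\theta$ and $\kappa$ are $O(\lambda)$ in the norm just defined. The propagators are unitary, so Duhamel's formula bounds the derivatives of $\phi$ up to third order by $C[1+\lambda(t_2+t_3)]^3$. Integration gives

$$
M=C\gamma^{-2}(1+\lambda/\gamma)^3. \tag{S5}
$$

**Interpolation error.** By Theorem 1, Eq. (5) reproduces all orders $p<2k$ in the $K$ blocks and $p<2k-1$ in the $D$ blocks. By Eq. (S2), the interpolant of any function bounded by 1 on $X$ is bounded by $8^k$. Its $\sharp$ quotient is bounded by $2(k+1)64^k$. Summing the remaining orders gives

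$$
\|\kappa-\kappa^{(k)}\|_X\le Ck\,64^k(\lambda/\lambda_1)^{2k-1}\le C(\lambda/\lambda_*)^{2k-1},\qquad\lambda_*=\lambda_1/10 .
$$

Theorem 1 also gives $\|\kappa^\sharp\|=O(\lambda)$, so both curves satisfy the conditions of the stability estimate. By Eq. (S3), $s_N$ and $s_N^{(k)}$ are the quotients (S4) for $\kappa$ and $\kappa^{(k)}$. This proves Eq. (7).

The series for $\kappa$ and $\kappa^\sharp$ converge uniformly on $X$, so Eq. (S4) has a limit as $x\to0$. ∎

### S3. Proof of Theorem 3

We label symmetric bare states by the occupied molecular levels and the photon number. Thus $|11;0\rangle$ has two molecules in level 1 and no photon.

Let $\kappa^0$ be the data with $\omega_1$ replaced by $\omega$, the $K$ blocks kept to first order in $\lambda$, and the $D$ blocks kept to zeroth order. They are independent of $x$, and $\|\kappa-\kappa^0\|_X=O(\lambda)$ by Theorem 1.

For these data, $K_1$ has eigenvectors $(|1;0\rangle\mp|0;1\rangle)/\sqrt2$ with eigenvalues $\omega\pm g_c$. In the basis $|11;0\rangle,|1;1\rangle,|0;2\rangle,|2;0\rangle$,

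$$
K_2-2\omega=-\sqrt2\,g_c\begin{pmatrix}0&\cos\theta&0&0\\ \cos\theta&0&1&r\sin\theta\\0&1&0&0\\0&r\sin\theta&0&0\end{pmatrix}-\Delta\,|2;0\rangle\langle2;0| .
$$

The dipoles are

$$
D_1=d_{01}|1;0\rangle,\qquad D_2|1;0\rangle=\sqrt2\,d_{01}\big(\cos\theta\,|11;0\rangle+r\sin\theta\,|2;0\rangle\big),\qquad D_2|0;1\rangle=d_{01}|1;1\rangle .
$$

At $\theta=0$ the non-overtone blocks are harmonic, so $\Phi(0,\kappa^0)=0$. Equations (S4) and (S5) give the error term in Eq. (9). It remains to evaluate $N\Phi(\theta,\kappa^0)$.

For a final state $f$, let $W_\pm$ be the numerator of Eq. (2), summed over $e$, with $e'=UP$ for $+$ and $e'=LP$ for $-$. One eigenvector of $K_2-2\omega$ is

$$
|M_0\rangle=\frac{|11;0\rangle-\sqrt{1-x}\,|0;2\rangle}{\sqrt{2-x}}, \tag{S6}
$$

with eigenvalue 0 and $W_+=W_-=W_0:=d_{01}^4(1-x)/(2-x)$. Its contribution cancels. For $N=2$ its weights are $2/3$ and $1/3$, compared with 0.657 and 0.310 in Table S2 of Ref. [1].

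The other eigenvalues are the roots $E$ of $\Pi$. For generic parameters, their eigenvectors have weight $Z=E(E+\Delta)/\Pi'(E)$ on $|1;1\rangle$. The eigenvalue equation gives $W_\pm=d_{01}^4ZA(A\mp1)/2$, where $A=(2g_c^2-E^2)/(g_cE)$. Moreover,

$$
\sum_\pm\frac{A\mp1}2\left[\frac1{u\mp g_c}-\frac1{u-E\pm g_c}\right]=\frac{u\,(4g_c^2-E^2)(E-u)}{g_c\,(u^2-g_c^2)\,[(u-E)^2-g_c^2]} .
$$

At a root, $(E+\Delta)(4g_c^2-E^2)=2g_c^2x[\Delta+(1-r^2)E]$. This factor $x$ cancels the factor $N$ and yields Eq. (9). Nongeneric parameters follow by continuity. ∎

### S4. Proof of Theorem 4

**Isolation of the level.** We have $|\Pi(0)|\ge3g_c^2|\Delta|$. For $|E|\le cg_c$ with $c\le1$, the condition $|\Delta|\ge g_c$ gives $|\Pi(E)-\Pi(0)|\le Ccg_c^2|\Delta|$. For a small fixed $c$, the level (S6) is therefore separated from the others by at least $cg_c$.

It continues to a simple eigenvalue $\Omega_{MP}$ with eigenvector $|M\rangle$, both smooth in $\theta$ and $\kappa$. The function

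$$
\eta=\Omega_{MP}-\operatorname{Tr}K_1=\Omega_{MP}-\Omega_{LP}-\Omega_{UP}
$$

is even in $\theta$, and its derivatives are $O(\lambda)$. For the exact data it vanishes at $x=0$, by S2.

Let $\eta_1=\langle M_0|K_2|M_0\rangle-\operatorname{Tr}K_1$ be its first-order expansion about $\kappa^0$. The difference $\eta-\eta_1$ is of second order in $\kappa-\kappa^0$. Applying Eq. (S4) to this difference gives

$$
N\eta=\eta_1^\sharp+O(\lambda^3). \tag{S7}
$$

**Second-order energies.** The diagonal elements of $K_n$ at order $\lambda^2$ are the usual second-order shifts, with intermediate states in the same manifold omitted.

Take the state with $n=0,1,2$ molecules in level 1 and no photon. A step of $m$ that raises the molecular energy by $\epsilon$ contributes its squared matrix element times

$$
\lambda^2\left[\frac\zeta2-\frac{\omega}{2(\omega+\epsilon)}\right].
$$

For the step $1\to0$ the second term is omitted. The squared matrix elements are:

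| Step | Squared matrix element |
|---|---|
| $0\to1$ | $(n+1)(1-nx)\,d_{01}^2$ |
| $1\to0$ | $n[1-(n-1)x]\,d_{01}^2$ |
| $1\to1$ | $xn^2d_{11}^2$ |
| $0\to j\ge2$ | $(1-nx)\,d_{0j}^2$ |
| $1\to j\ge2$ | $xn\,d_{1j}^2$ |

The last two rows and the $\sigma$ term are linear in $n$. Let $k_v$ and $k_c$ be the diagonal elements of $K_1$ for $|1;0\rangle$ and $|0;1\rangle$. Taking the second difference in $n$ gives, through order $\lambda^2$,

$$
\langle11;0|K_2|11;0\rangle=2k_v+x(\chi-2J),\qquad J=\lambda^2d_{01}^2\left[\zeta-\frac{\omega}{2(\omega+\omega_1)}\right].
$$

For states containing only photons, the shift is linear in the photon number. Hence

$$
\langle0;2|K_2|0;2\rangle=2k_c,\qquad k_c=\omega-\frac{\lambda^2\omega}2\left[\alpha+\frac{d_{01}^2}{\omega+\omega_1}\right].
$$

The element between $|11;0\rangle$ and $|0;2\rangle$ vanishes at this order, because its only intermediate state, $|1;1\rangle$, lies in manifold 2. Odd orders vanish in all these elements by photon parity. Theorem 1 controls the remainders and their $\sharp$ quotients, so

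$$
\eta_1^\sharp=-\frac{k_c-k_v+2J-\chi}{2-x}+O(\lambda^4).
$$

To identify $\Omega_d$, apply the analytic perturbation theory of S1 to manifold 1 on the full tensor-product space. The second-order element between excitations of two different molecules is $xJ$. It comes from the DSE and from the intermediate state with both molecules excited and one photon. The symmetric combination therefore lies $J$ above the dark states, and $\Omega_d=k_v-J+O(\lambda^4)$ uniformly in $N$.

Since $k_c+k_v=\Omega_{LP}+\Omega_{UP}$, we have $k_c-k_v+2J-\chi=\delta+O(\lambda^4)$. Equation (S7) now gives Eq. (11). Substituting $k_c$ and $J$ gives Eq. (13).

**Amplitudes.** Write $\Omega_+=\Omega_{UP}$, $\Omega_-=\Omega_{LP}$ and $s_N^{MP}=NR(z_3)/(z_2-\Omega_{MP})$. Rearranging Eq. (2) gives the exact expression

$$
R(z)=\sum_\pm\left[\frac{\pm(W_+-W_-)}{z-\Omega_\pm}-\frac{W_\mp\,\eta}{(z-\Omega_\pm)(z-\Omega_\pm-\eta)}\right]. \tag{S8}
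$$

We determine $W_+-W_-$ by showing that $R$ nearly vanishes at the bare cavity frequency. The mechanism is the one that suppresses fluorescence in a lossless cavity [14].

With $\lambda'=\lambda\sqrt{\omega/2}$, the commutator $[H,a]=-\omega a+\lambda'm$ implies

$$
(\omega+\Omega_l-\Omega_{l'})\,a_{ll'}=\lambda'm_{ll'}
$$

for any eigenstates $l,l'$. Define the row vector $\Gamma=T_0^\dagger(aP_1m-mP_1a)T_2$. Then

$$
\lambda'R(\omega)=\Gamma|M\rangle\,\langle M|D_2D_1. \tag{S9}
$$

Because $[a,m]=0$, for each eigenstate $f$ of manifold 2 we also have

$$
\Gamma|f\rangle=-\lambda'\sum_{l\notin\text{manifold }1}m_{gl}m_{lf}\left[\frac1{\omega-\Omega_l}-\frac1{\omega-\Omega_f+\Omega_l}\right].
$$

These denominators are bounded away from zero. Thus $\Gamma$ has no zeroth-order term, and its first-order coefficient is given by the same sum over bare states.

This coefficient vanishes on $|0;2\rangle$, because $m$ conserves the photon number. It also vanishes on $|11;0\rangle$, because the only possible intermediate state is the excluded state $|1;0\rangle$.

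The proof of Theorem 1 applies to $\Gamma$ with the same $\rho$ factors. It has $L=p+1$ steps, and the extra operator $a$ shifts the photon parity by one. At $x=0$, the parity $(-1)^{\nu+n_c}$ is conserved, so $T_2$ maps the pair and photonic blocks onto the two-quantum normal-mode states. On those states $\Gamma$ vanishes, since the annihilation parts of $a$ and $m$ commute. We obtain the following bounds.

| Component | $\Gamma$ | $\vert M\rangle$ |
|---|---|---|
| $\vert 11;0\rangle$, $\vert 0;2\rangle$ | $O(\lambda^2x)$ | $O(1)$ |
| $\vert 1;1\rangle$ | $O(\lambda x)$ | $O(\lambda)$ |
| $\vert 2;0\rangle$ | $O(\lambda\sqrt x)$ | $O(\lambda\sqrt x)$ |

The last column follows from Eq. (S6), from $\|\kappa-\kappa^0\|=O(\lambda)$, and from the fact that the overtone amplitude is odd in $\theta$. Hence $\Gamma|M\rangle=O(\lambda^2x)$, and Eq. (S9) gives $R(\omega)=O(\lambda x)$.

Now set $z=\omega$ in Eq. (S8), and use $\Omega_\pm=\omega\pm g_c+O(\lambda^2)$, $W_\pm=W_0+O(\lambda)$ and $\eta=O(\lambda^2x)$. This yields

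$$
W_+-W_-=-W_0\,\eta/g_c+O(\lambda^2x).
$$

At $z=z_3$, every denominator factor in Eq. (S8) has modulus at least $\gamma$. Therefore

$$
NR(z_3)=-4W_0\,N\eta\,\frac{u^2}{(u^2-g_c^2)^2}+O\!\left(\frac{\lambda^2}{\gamma}+\frac{\lambda^3}{\gamma^2}+\frac{\lambda^4}{\gamma^3}\right).
$$

Finally, $N\eta=-\delta/(2-x)+O(\lambda^3)$ and $4(1-x)/(2-x)^2=1-(2N-1)^{-2}$. This proves Eq. (12). ∎
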